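\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{$\tau$-tilting finite algebras are representation-finite in probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the cokernel of a uniformly random map between two projective modules over a finite algebra. We show that the supremum of the probability that it has an indecomposable summand of dimension greater than~$d$ is eventually zero if the algebra is representation-finite, is $q^{-\Theta(d^2)}$ if it is $\tau$-tilting finite but representation-infinite, and is~$1$ otherwise. A local version characterizes the support of the $g$-vector fan and gives limit laws of Cohen--Lenstra type. Over any field, we show that an algebra is $\tau$-tilting finite if and only if its indecomposable modules satisfy $(\dim M)^2\leq C(1+\dim\Hom(M,\tau M))$ for some constant~$C$.
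\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A module~$M$ over a finite-dimensional algebra~$\Lambda$ is \emph{$\tau$-rigid} if $\Hom_\Lambda(M,\tau M)=0$ \cite{AIR}. The algebra is \emph{$\tau$-tilting finite} if it has finitely many indecomposable $\tau$-rigid modules up to isomorphism \cite{DIJ}. Plamondon proved that a gentle algebra with this property is representation-finite \cite{Pla}, and the same is now known for skew-gentle algebras \cite{CJSW,GL}.

For general algebras the two finiteness conditions are far apart. All local algebras and all preprojective algebras of Dynkin type \cite{Miz} are $\tau$-tilting finite, and most of them are wild. The aim of this note is to find the form of Plamondon's theorem which holds for \emph{every} algebra: $\tau$-tilting finiteness is equivalent to representation-finiteness up to an arbitrarily small probability.

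Suppose that the base field is~$\mathbb{F}_q$. Let $P^-$ and~$P^+$ be projective modules, possibly with common summands. Choose $f\in\Hom_\Lambda(P^-,P^+)$ uniformly at random and put $M_f=\coker f$. Every module arises in this way. Write $\ell(M)$ for the largest dimension of an indecomposable summand of~$M$, with $\ell(0)=0$, and put
\[
\pi_\Lambda(d)=\sup_{P^-,\,P^+}\ \Prob\big(\ell(M_f)>d\big).
\]
There are only finitely many modules of dimension at most~$d$. Hence $\pi_\Lambda(d)$ tends to~$0$ if and only if, for each~$\varepsilon>0$, finitely many indecomposables suffice to build~$M_f$ with probability at least~$1-\varepsilon$, whatever~$P^-$ and~$P^+$ are.

\begin{theorem}\label{theo::main}
Let $\Lambda$ be a finite-dimensional algebra over~$\mathbb{F}_q$.
\begin{enumerate}
\item If $\Lambda$ is representation-finite, then $\pi_\Lambda(d)=0$ for all large~$d$.
\item If $\Lambda$ is $\tau$-tilting finite and representation-infinite, then there are constants $c,c'>0$ such that $q^{-c'd^2}\leq\pi_\Lambda(d)\leq q^{-cd^2}$ for all large~$d$.
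\item If $\Lambda$ is $\tau$-tilting infinite, then $\pi_\Lambda(d)=1$ for all~$d$.
\end{enumerate}
\end{theorem}

In these terms, the theorem of \cite{Pla} says that case~(2) does not occur for gentle algebras.

Theorem~\ref{theo::main} has a version for each direction in the real Grothendieck group. Call $g=[P^+]-[P^-]$ the \emph{class} of the pair $(P^-,P^+)$, and let $|\Sigma|\subseteq K_0(\proj\Lambda)_{\mathbb R}$ be the support of the $g$-vector fan.

\begin{theorem}\label{theo::local}
Let $\Lambda$ be a finite-dimensional algebra over~$\mathbb{F}_q$, let $\theta\in K_0(\proj\Lambda)_{\mathbb R}$ be non-zero, and let $D\geq0$. Consider the pairs $(P^-,P^+)$ whose class~$g$ is at distance at most~$D$ from the ray~$\mathbb{R}_{\geq0}\theta$.
\begin{enumerate}
\item If $\theta\in|\Sigma|$, then there are $c,d_0>0$ such that $\Prob(\ell(M_f)>d)\leq q^{-cd^2}$ for all these pairs and all $d\geq d_0$.
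\item If $\theta\notin|\Sigma|$, then for every~$d$ there are $c,C>0$ such that $\Prob(\ell(M_f)\leq d)\leq Cq^{-c|g|^2}$ for all these pairs.
\end{enumerate}
\end{theorem}

In case~(1) we also compute the limit laws; see Theorem~\ref{theo::limit}. Replacing point counts by dimensions gives a statement over any field.

\begin{theorem}\label{theo::anyField}
For a finite-dimensional algebra~$\Lambda$ over any field, the following are equivalent.
\begin{enumerate}
\item $\Lambda$ is $\tau$-tilting finite.
\item There is a constant~$C$ such that $(\dim M)^2\leq C(1+\dim\Hom_\Lambda(M,\tau M))$ for every indecomposable module~$M$.
\end{enumerate}
If they hold, then there is a constant~$C'$ such that every module~$M$ is isomorphic to $M'\oplus N$, where $M'$ is $\tau$-rigid and $(\dim N)^2\leq C'\dim\Hom_\Lambda(M,\tau M)$.
\end{theorem}

Thus, to prove that an algebra is $\tau$-tilting infinite, one need not produce $\tau$-rigid modules or bricks. Any sequence of indecomposables of unbounded dimension along which $\dim\Hom_\Lambda(M,\tau M)$ grows subquadratically is enough.

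The central open problem in this area is the second brick-Brauer--Thrall conjecture. It predicts that a $\tau$-tilting infinite algebra over an algebraically closed field has infinitely many bricks of one dimension. It holds for special biserial algebras \cite{STV}. By \cite{MP}, it would follow from a positive answer to Demonet's question \cite[Question~3.49]{Dem}: if $|\Sigma|$ contains all lattice points, is $\Lambda$ $\tau$-tilting finite? \emph{We do not settle either problem.} Our results only recast the second one. Over a finite field, it asks whether representation-finiteness in probability along each rational ray implies $\pi_\Lambda(d)\to0$.

The methods have several sources. Cokernels of random matrices were introduced as a model for the Cohen--Lenstra heuristics in \cite{FW}, and first-moment computations like Lemma~\ref{lemm::moments} are the standard tool of that subject; see \cite{SW} for modules over general rings. The spaces $\Hom_\Lambda(P^-,P^+)$, and the formula for the codimension of their orbits, come from \cite{DF}. Incidence varieties like the one in Lemma~\ref{lemm::dimension} are used in \cite{CB} and~\cite{MP}. A quadratic threshold also appears in the ``$\tau$-convergence property'' discussed in \cite{MP}, which concerns endomorphism algebras of $\tau$-rigid modules.

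The proof has two steps. A two-term complex with few extensions to and from a silting complex~$T$ differs from an object of~$\add T$ by a small summand (Section~\ref{sect::splitting}). A random complex whose class is close to the cone of~$T$ does have few such extensions (Section~\ref{sect::counting}).

\section*{Conventions and notation}
Modules are finite-dimensional right modules, and dimensions are taken over the base field~$k$. We put $p=\dim\Lambda$, and $P_1,\dots,P_n$ are the indecomposable projectives. For $\theta=\sum\theta_i[P_i]$ and a module~$L$, we put $\theta(L)=\sum\theta_i\dim\Hom_\Lambda(P_i,L)$ and $|\theta|=\sum|\theta_i|$. Thus $|\theta(L)|\leq|\theta|\dim L$. Distances are measured with this norm. The Nakayama functor is denoted by~$\nu$.

\section{Two-term silting complexes and a splitting result}\label{sect::splitting}

In this section $k$ is arbitrary. Let $\cK=K^b(\proj\Lambda)$. For $X\in\cK$, let $\|X\|$ be the total number of indecomposable summands in the terms of a minimal complex isomorphic to~$X$. This number is invariant under shifts and subadditive on triangles, and $\dim H^0X\leq p\|X\|$.

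A \emph{two-term complex} is a complex $X=(X^{-1}\xrightarrow{f}X^0)$ of projectives. We put
\[
[X]=[X^0]-[X^{-1}],\qquad KX=\ker\nu f,\qquad e(X,Y)=\dim\Hom_\cK(X,Y[1]).
\]
If $X$ is a minimal presentation of~$M$, then $KX=\tau M$. For a module~$L$, the map $\Hom_\Lambda(X^0,L)\to\Hom_\Lambda(X^{-1},L)$ has kernel $\Hom_\Lambda(H^0X,L)$, and its cokernel is dual to $\Hom_\Lambda(L,KX)$. When $L=H^0Y$ for a two-term complex~$Y$, this cokernel is $\Hom_\cK(X,Y[1])$. Hence
\begin{align}
[X](L)&=\dim\Hom_\Lambda(H^0X,L)-\dim\Hom_\Lambda(L,KX),\label{eq::pairing}\\
e(X,Y)&=\dim\Hom_\Lambda(H^0Y,KX).\label{eq::duality}
\end{align}

A two-term complex~$U$ is \emph{presilting} if $e(U,U)=0$, and \emph{silting} if it moreover generates~$\cK$ as a thick subcategory. If $U$ is presilting, then $H^0U$ is $\tau$-rigid. We let $\cone(U)$ be the cone spanned by the classes of the direct summands of~$U$. The union of the cones of all two-term presilting complexes is~$|\Sigma|$. We use the following known results.

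\begin{theorem}[\cite{AIR,AI,Asai,DIJ}]\label{theo::known}
\leavevmode
\begin{enumerate}
\item Every two-term presilting complex is a summand of a two-term silting complex, and is determined up to isomorphism by its class.
\item The classes of the indecomposable summands of a basic silting complex form a basis of $K_0(\proj\Lambda)$.
\item If $T$ is silting and $\Hom_\cK(T,W[i])=0=\Hom_\cK(W,T[i])$ for all $i>0$, then $W\in\add T$.
\item $\Lambda$ is $\tau$-tilting finite if and only if it has finitely many basic two-term silting complexes, if and only if $|\Sigma|=K_0(\proj\Lambda)_{\mathbb R}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lemm::signs}
Let $U$ be a two-term presilting complex, $t\in\cone(U)$ and $m\geq1$. Then $t(L)\leq0$ for every submodule~$L$ of $(KU)^m$, and $t(L)\geq0$ for every quotient~$L$ of~$(H^0U)^m$.
\end{lemma}
\begin{proof}
By \eqref{eq::duality}, $\Hom_\Lambda(H^0U,KU)=0$. So $\Hom_\Lambda(H^0U,L)=0$ in the first case, and $\Hom_\Lambda(L,KU)=0$ in the second. Apply \eqref{eq::pairing} to the summands of~$U$.
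\end{proof}

\begin{proposition}[Splitting]\label{prop::splitting}
Let $T$ be a basic two-term silting complex, and let $h=\dim\End_\cK(T)$. Every two-term complex~$X$ is isomorphic to $T'\oplus Y$, where $T'\in\add T$ and
\[
\|Y\|\leq(1+h)\,\|T\|\,\big(e(T,X)+e(X,T)\big).
\]
\end{proposition}
\begin{proof}
We begin with an observation. Write $T=T^{(1)}\oplus\dots\oplus T^{(n)}$ with indecomposable summands, and consider a morphism $A\to\bigoplus_j(T^{(j)})^{m_j}$. Its components with target~$T^{(j)}$ are $m_j$ elements of $\Hom_\cK(A,T^{(j)})$. After acting by $\mathrm{GL}_{m_j}(k)$, at most $\dim\Hom_\cK(A,T^{(j)})$ of them are non-zero. So the morphism factors through a direct summand with at most $\dim\Hom_\cK(A,T)$ indecomposable summands. The dual statement holds for morphisms from an object of $\add T$ to~$A$.

Put $a=e(T,X)$ and $b=e(X,T)$. A basis of $\Hom_\cK(T,X[1])$ gives a triangle
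\[
X\longrightarrow Z\longrightarrow T^a\longrightarrow X[1]
\]
in which $Z$ is a two-term complex. The map $\Hom_\cK(T,T^a)\to\Hom_\cK(T,X[1])$ is surjective and $e(T,T)=0$. Therefore $e(T,Z)=0$ and $e(Z,T)\leq b$.

Complete a minimal right $\add T$-approximation of~$Z$ to a triangle
\[
T_1\xrightarrow{\ u\ }T_0\longrightarrow Z\longrightarrow T_1[1].
\]
We have $\Hom_\cK(T,Z[i])=0$ for $i\geq1$, and $\Hom_\cK(Z,T[i])=0$ for $i\geq2$. The long exact sequences and the approximation property give $\Hom_\cK(T,T_1[i])=0=\Hom_\cK(T_1,T[i])$ for $i>0$. By Theorem~\ref{theo::known}(3), $T_1\in\add T$.

By minimality, $u$ is a radical morphism. The space $\Hom_\cK(Z,T[1])$ is the cokernel of the map $\Hom_\cK(T_0,T)\to\Hom_\cK(T_1,T)$ induced by~$u$, so it surjects onto $\Hom_\cK(T_1,T)/\rad(T_1,T)$. Hence $T_1$ has at most~$b$ indecomposable summands. By the observation, $u$ factors through a summand of~$T_0$ with at most~$bh$ indecomposable summands. It follows that
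\[
Z\cong T_0'\oplus Z',\qquad T_0'\in\add T,\qquad \|Z'\|\leq(1+h)\,b\,\|T\|.
\]

Now apply the dual observation to the restriction of $Z\to T^a$ to~$T_0'$. We obtain $T_0'=T'\oplus T''$, where the morphism vanishes on~$T'$ and $T''$ has at most~$ah$ indecomposable summands. Thus $X\cong T'\oplus Y$, where $Y[1]$ is the cone of $T''\oplus Z'\to T^a$. Finally, $\|Y\|\leq\big(ah+(1+h)b+a\big)\|T\|$.
\end{proof}

\section{Two counting arguments}\label{sect::counting}

In this section $k=\mathbb{F}_q$. We fix a pair $(P^-,P^+)$ of class~$g$, and write $X_f$ for the two-term complex defined by the random map~$f$.

\begin{lemma}[Moments]\label{lemm::moments}
For every module~$N$,
\[
\Exp\,|\Hom_\Lambda(H^0X_f,N)|\leq\sum_{L\subseteq N}q^{\,g(L)},\qquad
\Exp\,|\Hom_\Lambda(N,KX_f)|\leq\sum_{L\subseteq N}q^{-g(N/L)},
\]
where $L$ runs through the submodules of~$N$.
\end{lemma}
\begin{proof}
The first expectation is the sum, over all $\varphi\colon P^+\to N$, of the probability that $\varphi f=0$. Suppose that $\varphi$ has image~$L$. Since $P^-$ is projective, $f\mapsto\varphi f$ is a linear surjection onto $\Hom_\Lambda(P^-,L)$. So the probability is $|\Hom_\Lambda(P^-,L)|^{-1}$. At most $|\Hom_\Lambda(P^+,L)|$ maps have image~$L$, which gives the first inequality.

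The second expectation is the sum, over all $\psi\colon N\to\nu P^-$, of the probability that $(\nu f)\psi=0$. Suppose that $\psi$ has kernel~$L$. Since $\nu P^+$ is injective and $\nu$ is fully faithful on projectives, $f\mapsto(\nu f)\psi$ is a linear surjection onto $\Hom_\Lambda(N/L,\nu P^+)$. At most $|\Hom_\Lambda(N/L,\nu P^-)|$ maps have kernel~$L$. We conclude because $\Hom_\Lambda(N/L,\nu P^\pm)$ is dual to $\Hom_\Lambda(P^\pm,N/L)$.
\end{proof}

\begin{proposition}\label{prop::tail}
For every basic two-term silting complex~$T$, there is a constant~$C_T$, independent of $(P^-,P^+)$, with the following property. Let $m\geq1$ be an integer such that $g$ is at distance at most~$m$ from $\cone(T)$. Then, with probability at least $1-2q^{-m^2}$,
\[
X_f\cong T'\oplus Y\quad\text{with }T'\in\add T\text{ and }\|Y\|\leq C_Tm.
\]
\end{proposition}
\begin{proof}
Let $w\geq1$ bound the dimensions of $H^0T$ and~$KT$. Choose $t\in\cone(T)$ with $|g-t|\leq m$, and put $N=(KT)^m$. By Lemma~\ref{lemm::signs}, every submodule~$L$ of~$N$ satisfies
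\[
g(L)\leq(g-t)(L)\leq m^2w.
\]
Every subspace of~$N$ is the image of a linear endomorphism, so $N$ has at most $q^{m^2w^2}$ submodules. By \eqref{eq::duality} and Lemma~\ref{lemm::moments},
\[
\Exp\,q^{\,m\,e(T,X_f)}=\Exp\,|\Hom_\Lambda(H^0X_f,N)|\leq q^{2m^2w^2}.
\]
Markov's inequality gives
\[
\Prob\big(e(T,X_f)\geq3w^2m\big)\leq q^{-m^2w^2}\leq q^{-m^2}.
\]
The second halves of Lemmas~\ref{lemm::signs} and~\ref{lemm::moments}, with $N=(H^0T)^m$, give the same bound for $e(X_f,T)$. By Proposition~\ref{prop::splitting}, we may take $C_T=6w^2(1+h)\|T\|$.
\end{proof}

The second count is exact. For a prime power~$Q$ and $0\leq m\leq\infty$, put $\gamma_Q(m)=\prod_{i=1}^m(1-Q^{-i})$, and let $\gamma=\gamma_q(\infty)>0$. For an object $A$ of a $\Hom$-finite Krull--Schmidt $k$-category, put $u(A)=|\Aut A|/|\End A|$. Suppose that $A=\bigoplus_{j=1}^sA_j^{m_j}$ with pairwise non-isomorphic indecomposables~$A_j$, and let $Q_j=|\End A_j/\rad\End A_j|$. Since units are detected modulo the radical,
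\begin{equation}\label{eq::units}
u(A)=\prod_{j=1}^s\gamma_{Q_j}(m_j),\qquad\text{and so}\qquad\gamma^s\leq u(A)\leq1.
\end{equation}

\begin{lemma}[Orbits]\label{lemm::orbit}
Let $X$ be a minimal two-term complex. Then $\Prob(X_f\cong X)=0$, unless there is a projective~$P$ with $P^-\cong X^{-1}\oplus P$ and $P^+\cong X^0\oplus P$. In that case
\[
\Prob(X_f\cong X)=q^{-e(X,X)}\,\frac{u(P^-)\,u(P^+)}{u(P)\,u(X)}.
\]
\end{lemma}
\begin{proof}
We have $X_f\cong X$ in~$\cK$ if and only if $X_f$ is isomorphic as a complex to $X\oplus(P\xrightarrow{1}P)$ for some projective~$P$. So the event is empty, or it is a single orbit of $G=\Aut P^-\times\Aut P^+$.

Let $f$ lie in this orbit. Its stabilizer is the group of units of the algebra~$C_f$ of chain endomorphisms of~$X_f$. Null-homotopic endomorphisms of a minimal complex are radical, so \eqref{eq::units} gives $|C_f^\times|=u(X)u(P)|C_f|$. There is an exact sequence
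\begin{equation}\label{eq::tangent}
0\to C_f\to\End P^-\oplus\End P^+\to\Hom_\Lambda(P^-,P^+)\to\Hom_\cK(X,X[1])\to0.
\end{equation}
The formula follows by dividing $|G|/|C_f^\times|$ by $|\Hom_\Lambda(P^-,P^+)|$.
\end{proof}

\begin{example}\label{exam::local}
The local algebra $\Lambda=k\langle x,y\rangle/(x,y)^2$ is used in \cite{Pla} to separate the two finiteness conditions. Its indecomposable band modules of dimension~$2l$ are cokernels of $l\times l$ matrices with entries in $\rad\Lambda$. A random $l\times l$ matrix over~$\Lambda$ has all its entries in the radical with probability~$q^{-l^2}$. This illustrates the quadratic exponent in Theorem~\ref{theo::main}(2).
\end{example}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{theo::local}]
(1) Choose a basic two-term silting complex~$T$ with $\theta\in\cone(T)$. Then $g$ is at distance at most~$D$ from $\cone(T)$. For large~$d$, the integer $m=\lfloor d/(pC_T)\rfloor$ is at least $\max(1,D)$, and $\dim H^0T\leq d$. By Proposition~\ref{prop::tail}, with probability at least $1-2q^{-m^2}$ we have
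\[
M_f\cong H^0T'\oplus H^0Y,\qquad \dim H^0Y\leq pC_Tm\leq d.
\]
Then $\ell(M_f)\leq d$, and the claim follows.

(2) The indecomposable two-term complexes are the $P_i[1]$ and the minimal presentations of indecomposable modules. Since $k$ is finite, only finitely many of them, say $Y_1,\dots,Y_s$, have $\dim H^0Y_i\leq d$. The event $\ell(M_f)\leq d$ means that $X_f\cong\bigoplus_iY_i^{a_i}$ for some $a\in\mathbb{N}^s$.

Only finitely many basic presilting complexes are sums of the~$Y_i$. Their cones are closed and do not contain~$\theta$. So there is a closed cone~$\Theta$, containing~$\theta$ in its interior, which meets each of them only in~$0$. On the closed cone
\[
A=\Big\{a\in\mathbb{R}_{\geq0}^s\ :\ \sum_ia_i[Y_i]\in\Theta\Big\},
\]
consider the quadratic form $R(a)=\sum_{i,j}a_ia_j\,e(Y_i,Y_j)$. Its coefficients are non-negative.

Suppose that $a\in A$ and $R(a)=0$. Then $U=\bigoplus_{a_i>0}Y_i$ is presilting, so $\sum_ia_i[Y_i]\in\cone(U)\cap\Theta=\{0\}$. By Theorem~\ref{theo::known}(1) and~(2), the classes of the indecomposable summands of~$U$ are linearly independent. Hence $a=0$. By compactness, there is $c_1>0$ such that $R(a)\geq c_1|a|^2$ on~$A$, where $|a|=\sum_i a_i$.

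If $|g|$ is large, then $g\in\Theta$. Every $a\in\mathbb{N}^s$ with $\sum_ia_i[Y_i]=g$ then lies in~$A$, and satisfies $|a|\geq c_2|g|$ for a constant $c_2>0$. By Lemma~\ref{lemm::orbit} and~\eqref{eq::units},
\[
\Prob(\ell(M_f)\leq d)\leq\gamma^{-(n+s)}\sum_{a\in\mathbb{N}^s,\ |a|\geq c_2|g|}q^{-c_1|a|^2}\leq Cq^{-c|g|^2}
\]
for suitable $c,C>0$. Increasing~$C$ takes care of the remaining values of~$g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo::main}]
Part~(1) is clear.

For part~(3), Theorem~\ref{theo::known}(4) provides $\theta\notin|\Sigma|$. There are lattice points of arbitrarily large norm at distance at most~$n$ from~$\mathbb{R}_{\geq0}\theta$. By Theorem~\ref{theo::local}(2), $\Prob(\ell(M_f)>d)$ tends to~$1$ along them.

For part~(2), Theorem~\ref{theo::known}(4) shows that every class lies in the cone of one of finitely many basic two-term silting complexes~$T$. Let $C$ be an integer bounding $pC_T$ and $\dim H^0T$ for all of them. For $d\geq C$, Proposition~\ref{prop::tail} gives
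\[
\pi_\Lambda(d)\leq2q^{-\lfloor d/C\rfloor^2}.
\]
This proves the upper bound.

We turn to the lower bound. In a minimal presentation of a module~$M$, the degree~$0$ term has at most $\dim M$ indecomposable summands, and the degree~$-1$ term has at most $p\dim M$. Hence $\dim\tau M\leq p^2\dim M$, and dually for~$\tau^{-1}M$. So the dimensions of two neighbours in the Auslander--Reiten quiver differ by a factor of at most~$1+p^2$.

Choose a simple module in a representation-infinite block of~$\Lambda$. By Auslander's theorem \cite[Theorem~VI.1.4]{ARS}, its component contains modules of unbounded dimension. Follow a walk from the simple module to a large one. For every $d\geq p$, we find an indecomposable~$M$ with
\[
d<\dim M\leq(1+p^2)d.
\]
Let $P^-\to P^+$ be its minimal presentation. Then $\dim\Hom_\Lambda(P^-,P^+)\leq p^2(\dim M)^2$, so $M_f\cong M$ with probability at least $q^{-p^2(1+p^2)^2d^2}$.
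\end{proof}

For Theorem~\ref{theo::anyField}, we need a geometric counterpart of Lemma~\ref{lemm::moments}.

\begin{lemma}\label{lemm::dimension}
Let $k$ be any field. Let $U$ be a two-term presilting complex, and let $w\geq1$ bound the dimensions of $H^0U$ and~$KU$. If $X$ is a two-term complex with $[X]\in\cone(U)$, then for every integer $m\geq1$,
\[
m\cdot\max\big(e(U,X),\,e(X,U)\big)\leq e(X,X)+m^2w^2.
\]
\end{lemma}
\begin{proof}
The hypotheses and all the numbers involved are preserved by extending scalars, so we may assume that $k$ is algebraically closed. Let $V=\Hom_\Lambda(X^{-1},X^0)$. The stabilizer of a point $f\in V$ in $\Aut X^{-1}\times\Aut X^0$ is open in the vector space~$C_f$. By the exact sequence~\eqref{eq::tangent}, which holds over any field, the orbit~$\mathcal{O}$ of~$X$ has codimension $e(X,X)$ in~$V$.

Put $N=(KU)^m$ and
\[
I=\{(f,\varphi)\in V\times\Hom_\Lambda(X^0,N)\ :\ \varphi f=0\}.
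\]
By \eqref{eq::duality}, the fibres of~$I$ over~$\mathcal{O}$ have dimension $m\,e(U,X)$. Therefore
\[
\dim I\geq\dim V-e(X,X)+m\,e(U,X).
\]

Now stratify $\Hom_\Lambda(X^0,N)$ by the dimension vector of the image~$L$ of~$\varphi$. On a stratum, $\varphi\mapsto L$ is a morphism to a Grassmannian of dimension at most~$m^2w^2$, with fibres of dimension at most $\dim\Hom_\Lambda(X^0,L)$. As in Lemma~\ref{lemm::moments}, the fibre of~$I$ over~$\varphi$ has dimension $\dim V-\dim\Hom_\Lambda(X^{-1},L)$. So the part of~$I$ over this stratum has dimension at most $\dim V+m^2w^2+[X](L)$. Since $[X](L)\leq0$ by Lemma~\ref{lemm::signs}, we get $\dim I\leq\dim V+m^2w^2$. This proves the inequality for $e(U,X)$.

For $e(X,U)$, take $N=(H^0U)^m$ and the variety of pairs $(f,\psi)$ with $\psi\colon N\to\nu X^{-1}$ and $(\nu f)\psi=0$. Its fibres over~$\mathcal{O}$ have dimension $m\,e(X,U)$. Stratify by the dimension vector of $L=\ker\psi$. The same count bounds each piece by $\dim V+m^2w^2-[X](N/L)$, and $[X](N/L)\geq0$ by Lemma~\ref{lemm::signs}.
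\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo::anyField}]
Assume~(1). We first prove the last assertion. Let $X$ be a minimal presentation of~$M$, and put $\epsilon=e(X,X)=\dim\Hom_\Lambda(M,\tau M)$. If $\epsilon=0$, take $N=0$.

Otherwise, choose a basic two-term silting complex~$T$ with $[X]\in\cone(T)$. Apply Lemma~\ref{lemm::dimension} to $U=T$ and $m=\lceil\sqrt\epsilon\,\rceil$, so that $m\leq2\sqrt\epsilon$. Both $e(T,X)$ and $e(X,T)$ are at most $(1+2w^2)\sqrt\epsilon$. By Proposition~\ref{prop::splitting}, $M\cong H^0T'\oplus H^0Y$, where $H^0T'$ is $\tau$-rigid and
\[
\dim H^0Y\leq2p\,(1+h)(1+2w^2)\,\|T\|\sqrt\epsilon.
\]
There are finitely many choices for~$T$, so the constant can be chosen uniformly.

An indecomposable~$M$ is therefore either one of the finitely many indecomposable $\tau$-rigid modules, or satisfies $(\dim M)^2\leq C'\epsilon$. This proves~(2).

Conversely, (2) bounds the dimensions of the indecomposable $\tau$-rigid modules. Their minimal presentations are presilting and have only finitely many classes. By Theorem~\ref{theo::known}(1), there are finitely many of them.
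\end{proof}

\section{Limit laws}

Let again $k=\mathbb{F}_q$, with $\Lambda$ arbitrary. Fix $v\in K_0(\proj\Lambda)$ and a basic two-term presilting complex $U=U_1\oplus\dots\oplus U_r$, possibly zero. Let $q_i$ and~$Q_j$ be the cardinalities of the residue fields of $\End P_i$ and $\End U_j$.

Let $\mathcal{Y}$ be the set of isomorphism classes of two-term complexes~$Y$ which have no non-zero summand in $\add U$ and satisfy
\[
e(U,Y)=e(Y,U)=0,\qquad [Y]\in v+\sum_j\mathbb{Z}[U_j].
\]
The vanishing conditions are those which underlie $\tau$-tilting reduction \cite{Jas}.

\begin{theorem}\label{theo::limit}
Consider a sequence of pairs $(P^-,P^+)$ of classes $v+\sum_jm_j[U_j]$. Assume that every~$m_j$ tends to infinity, and that so does the multiplicity of every~$P_i$ in both~$P^-$ and~$P^+$. Write $X_f\cong U'\oplus Y_f$, where $U'\in\add U$ and $Y_f$ has no non-zero summand in~$\add U$. Then the law of~$Y_f$ converges in total variation to a probability measure on~$\mathcal{Y}$, given by
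\[
\mu(Y)=\frac{\prod_{i=1}^n\gamma_{q_i}(\infty)}{\prod_{j=1}^r\gamma_{Q_j}(\infty)}\cdot\frac{|\End_\cK Y|}{|\Aut_\cK Y|\,|\Hom_\cK(Y,Y[1])|}.
\]
\end{theorem}
\begin{proof}
Fix a minimal two-term complex~$Y$ with no non-zero summand in $\add U$. If $[Y]\notin v+\sum_j\mathbb{Z}[U_j]$, then $Y_f\not\cong Y$. Otherwise, far enough in the sequence, $Y_f\cong Y$ if and only if $X_f$ is isomorphic to $X=Y\oplus\bigoplus_jU_j^{a_j}$. Here the~$a_j$ are determined by the class, and $a_j-m_j$ is constant. We have
\[
e(X,X)=e(Y,Y)+\sum_ja_j\big(e(U_j,Y)+e(Y,U_j)\big),\qquad
u(X)=u(Y)\prod_j\gamma_{Q_j}(a_j).
\]

Take $U$ minimal. Then $U^{-1}$ and~$U^0$ have no common summand, since a non-radical map $U^{-1}\to U^0$ is not null-homotopic. So each~$P_i$ has bounded multiplicity in at least one of $X^{-1}$ and~$X^0$. It follows that the projective~$P$ of Lemma~\ref{lemm::orbit} exists far enough in the sequence, and that all its multiplicities tend to infinity. Thus $u(P^-)$, $u(P^+)$ and~$u(P)$ all tend to $\prod_i\gamma_{q_i}(\infty)$. By that lemma, $\Prob(Y_f\cong Y)$ tends to~$\mu(Y)$ if $Y\in\mathcal{Y}$, and to~$0$ otherwise.

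It remains to show that no mass escapes. Complete~$U$ to a basic two-term silting complex~$T$, and fix an integer $m\geq\max(1,|v|)$. By Proposition~\ref{prop::tail}, with probability at least $1-2q^{-m^2}$ we have $X_f\cong T'\oplus Y'$ with $T'\in\add T$ and $\|Y'\|\leq C_Tm$. Then
\[
[T']=v-[Y']+\sum_jm_j[U_j].
\]
By Theorem~\ref{theo::known}(2), the summands of~$T$ outside $\add U$ occur in~$T'$ with multiplicities bounded in terms of~$m$. So $\|Y_f\|$ is bounded in terms of~$m$, and $Y_f$ lies in a finite set which does not vary along the sequence.

Since $m$ is arbitrary, the laws are tight and $\mu$ has total mass~$1$. Pointwise convergence to a probability measure on a countable set implies convergence in total variation.
\end{proof}

For $\Lambda=k$, $U=0$ and $v=0$, the set~$\mathcal{Y}$ consists of the complexes $k^a\oplus k^a[1]$. We recover the classical limit $\gamma_q(\infty)\,q^{-a^2}/\gamma_q(a)^2$ for the probability that a large square matrix has corank~$a$. More generally, the case $U=0$ is a law of the kind studied in \cite{FW,SW}.

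If $\Lambda$ is $\tau$-tilting finite, then every sequence of classes has a subsequence in a single cone, along which each coordinate is constant or tends to infinity. So Theorem~\ref{theo::limit} applies to a subsequence of every sequence of pairs whose multiplicities all tend to infinity.

\begin{thebibliography}{CJSW}

\bibitem[AIR]{AIR} T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

\bibitem[AI]{AI} T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. \textbf{85} (2012), 633--668.

\bibitem[Asa]{Asai} S.~Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. \textbf{381} (2021), 107615.

\bibitem[ARS]{ARS} M.~Auslander, I.~Reiten and S.~O.~Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem[CJSW]{CJSW} W.~Chang, H.~Jin, S.~Schroll and Q.~Wang, \emph{On the $\tau$-tilting finiteness and silting-discreteness of graded (skew-) gentle algebras}, arXiv:2512.24316.

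\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{On homomorphisms from a fixed representation to a general representation of a quiver}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1909--1919.

\bibitem[Dem]{Dem} L.~Demonet, \emph{Combinatorics of mutations in representation theory}, Habilitation thesis, 2017.

\bibitem[DIJ]{DIJ} L.~Demonet, O.~Iyama and G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019), 852--892.

\bibitem[DF]{DF} H.~Derksen and J.~Fei, \emph{General presentations of algebras}, Adv. Math. \textbf{278} (2015), 210--237.

\bibitem[FW]{FW} E.~Friedman and L.~C.~Washington, \emph{On the distribution of divisor class groups of curves over a finite field}, in: Th\'eorie des nombres (Qu\'ebec, 1987), de Gruyter, 1989, 227--239.

\bibitem[GL]{GL} M.~Garcia and L.~Lavou\'e, \emph{Brick-finite skew-gentle algebras are representation-finite}, arXiv:2601.01744.

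\bibitem[Jas]{Jas} G.~Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. (2015), 7190--7237.

\bibitem[Miz]{Miz} Y.~Mizuno, \emph{Classifying $\tau$-tilting modules over preprojective algebras of Dynkin type}, Math. Z. \textbf{277} (2014), 665--690.

\bibitem[MP]{MP} K.~Mousavand and C.~Paquette, \emph{A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.

\bibitem[Pla]{Pla} P.-G.~Plamondon, \emph{$\tau$-tilting finite gentle algebras are representation-finite}, Pacific J. Math. \textbf{302} (2019), 709--716.

\bibitem[SW]{SW} W.~Sawin and M.~M.~Wood, \emph{The moment problem for random objects in a category}, arXiv:2210.06279.

\bibitem[STV]{STV} S.~Schroll, H.~Treffinger and Y.~Valdivieso, \emph{On band modules and $\tau$-tilting finiteness}, Math. Z. \textbf{299} (2021), 2405--2417.

\end{thebibliography}
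\end{document}
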